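# The Exact Energy–Delay Tradeoff of Multihop Fading Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy cost of an end-to-end quality of service (QoS) guarantee in a multihop fading network is studied. For any topology and any set of flows with a nondegenerate operating point, it is shown that the least excess power needed to keep the backlog at scale $L$ is $(\kappa+o(1))/L^2$, and $\kappa$ is identified as the value of a convex variational problem. This gives the Berry–Gallager square-root law for networks with its exact constant, under mean delay constraints and under exponential tail constraints. The problem is then solved in closed form for a route of $H$ identical hops with a hard deadline $D$. The excess power is an explicit multiple of $H(H+1)(2H+1)/D^2$, uniformly in $H$ as $D/H\to\infty$. It is attained by steering the hops like non-colliding Brownian motions, and no channel code improves on it, even with feedback. On long routes, a hard deadline asymptotically costs no more than a mean delay constraint, whereas dividing the deadline equally among the hops triples the excess power.

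## I. Introduction

Wireless data often crosses several hops, and each hop can save energy by holding data until its channel is good. The waiting times add up, and the application limits their sum. A basic question is therefore how much energy an end-to-end delay guarantee costs.

Information theory gives the least energy per bit when delay is unlimited [1]. Gursoy, Qiao and Velipasalar [2] brought statistical QoS constraints into this analysis through the effective capacity [3], with the aim of describing the tradeoff among energy, bandwidth and delay. They treated one link whose power adapts to the channel but not to the buffer.

For policies that also observe the buffer, Berry and Gallager [4] showed that mean delay $D$ requires an excess power of order at least $1/D^2$. Neely [5] extended this bound to downlinks and met it up to a logarithmic factor. For general networks, Huang and Neely [6] obtained the square-root tradeoff up to logarithmic factors, with a small fraction of the packets dropped. The order of the tradeoff for a single server is studied further in [7] and [8]. For multihop deadlines, one existing approach is to divide the deadline among the links [9]. To our knowledge, the optimal tradeoff of a multihop network has not been determined beyond its order.

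In this paper, we determine its leading term. Theorem 1 gives the exact constant for general networks, with random arrivals and dynamic routing, and without dropping data. Theorem 2 shows that a route of $H$ identical hops with rate $R$ and deadline $D$ needs the excess power

$$(1+o(1))\,\frac{\pi^2\gamma}{R^2D^2}\cdot\frac{H(H+1)(2H+1)}{6},$$

where $\gamma$ is an explicit function of $R$ and the fading law. Theorem 3 treats the same route under soft constraints, which Rayleigh fading requires. Theorem 4 extends the converse to all codes.

We borrow several ideas. The limiting problem is an ergodic drift control problem, as in [10] and [11], with a state constraint of the kind studied by Lasry and Lions [12]. We express it through a variant of the Donsker–Varadhan functional [13]. Smoothing a Bellman inequality by convolution is a device of Krylov [14]. Non-colliding Brownian motions go back to [15] and [16]. They are known to arise in uncontrolled tandem queues [17] and in certain stochastic games [18].

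Section II describes the model, and Section III introduces the variational problem. General networks are analyzed in Section IV and routes in Section V. Section VI concludes.

## II. System Model

Time is divided into frames. The state $\omega(t)$ of frame $t$ consists of the fading gains and the arrival vector $A(t)\ge0$, and is i.i.d. over frames. Data is measured in nats divided by the number of channel uses in a frame. Power is normalized by the noise power.

The network is a finite directed graph carrying finitely many flows. Each node keeps a queue for each flow not destined to it. An *activity* is a link together with a flow permitted on it. If $y(t)\ge0$ lists the amounts moved by the activities, then

$$Q(t+1)=Q(t)+A(t)-Jy(t),\qquad Q(0)=0. \tag{1}$$

The column of $J$ for an activity has $+1$ at the queue it drains and $-1$ at the queue it feeds, if any. No queue may send more than it holds. The link rates are $r=Sy$, where $S$ sums over flows.

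The total power is $p(\omega,r)\ge0$. It is nondecreasing in $r$ and zero at $r=0$, and it may reflect interference or scheduling constraints. The main example is that of orthogonal links with power gains $z_e$:

$$p(\omega,r)=\sum_e\frac{\exp(r_e)-1}{z_e}. \tag{2}$$

A policy chooses $y(t)$ from $\omega(0),\dots,\omega(t)$ and private randomness. Let $\bar P$ be the upper limit of its time-averaged expected power. The bit energy $E_b/N_0$ is $\bar P\log 2$ divided by the total arrival rate.

Let $\|Q\|$ be the total backlog. Fixed positive weights on the queues are also allowed. The QoS constraint at scale $L$ is

$$\bar\varphi:=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\,\varphi\big(\|Q(t)\|/L\big)\le1. \tag{3}$$

Here $\varphi\ge0$ is continuous and nondecreasing, with $\varphi(0)<1$, $\liminf_{s\to\infty}\varphi(s)/s>0$ and $\varphi(s+1)\le C(1+\varphi(s))$. Throughout, $C$ denotes a constant that may change from line to line, and $|\cdot|$ is the Euclidean norm.

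By Little's law, $\varphi(s)=s$ gives a mean delay constraint. The choice $\varphi(s)=\exp(s)/2$, $L=1/\theta$ gives $\Pr(\|Q\|\ge q)\le2\exp(-\theta q)$ on time average. This is a nonasymptotic form of the QoS constraint in [2].

## III. Preliminaries

### A. The Operating Point

For link prices $w$, let $G(\omega,w)=\sup_{r\ge0}\{w\cdot r-p(\omega,r)\}$ and $\bar G=\mathbb EG$.

**Assumption 1.** There are activity levels $y^*\ge0$, link prices $w^*$ and queue prices $\nu$ with the following properties.

1. For $w$ near $w^*$, the supremum is attained at a measurable $r(\omega,w)$, and $\bar G$ is $C^2$. The variables $|r(\omega,w)|$ and $|A|$ have a uniformly bounded exponential moment.
2. $Jy^*=\mathbb EA$ and $R^*:=Sy^*=\nabla\bar G(w^*)$. The vector $c:=S^Tw^*-J^T\nu$ is nonnegative, and $c_j>0$ exactly when $y_j^*=0$.
3. If $R^*_e=0$, then $r_e(\omega,w)=0$ for $w$ near $w^*$. The Hessian $M$ of $\bar G$ at $w^*$, restricted to the other links, is positive definite.

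These are the optimality conditions for minimum power without a delay constraint, in their nondegenerate form.

*Example 1:* In (2), let the gains have continuous laws on $(0,\infty)$ with finite means, and let the arrivals have an exponential moment. Then $r_e(\omega,w)=(\log w_ez_e)^+$ is water-filling, and $M$ is diagonal with entries $\Pr(w^*_ez_e>1)/w^*_e$. With fixed routes, Assumption 1 always holds: $w_e^*$ is the water level that carries the load of link $e$, and $\nu$ sums these levels downstream. With dynamic routing, it asks in addition that no unused activity be exactly as cheap at the margin as the used ones.

Define the *losses*

$$\ell=p(\omega,r)-w^*\cdot r+G(\omega,w^*)\ge0,\qquad \lambda=\ell+c\cdot y .$$

Since $w^*\cdot Sy=c\cdot y+\nu\cdot Jy$, equation (1) gives

$$p(t)=\lambda(t)+\big[\nu\cdot A(t)-G(\omega(t),w^*)\big]-\nu\cdot\big(Q(t+1)-Q(t)\big). \tag{4}$$

Let $P_{\min}$ be the mean of the bracket. If the mean backlog is finite, then $\liminf_T\mathbb E\|Q(T)\|/T=0$. Along suitable horizons $T\to\infty$, the average loss is therefore at most $\bar P-P_{\min}+o(1)$. In particular, $\bar P\ge P_{\min}$. We study

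$$\delta(L)=\inf\{\bar P-P_{\min}:\ (3)\text{ holds}\}.$$

### B. The Variational Problem

Call an activity, link or queue *active* if $y^*$ moves data through it. From now on, backlog vectors list only the $n$ active queues.

Let $\Pi$ split the rate of each active link among its activities in the proportions of $y^*$, and put $\Phi=J\Pi$. With $r^\circ=r(\omega,w^*)$, the nominal net input $\Delta^\circ=A-\Phi r^\circ$ has mean zero. Define

$$\Sigma=\operatorname{Cov}\Delta^\circ,\qquad N=\Phi M\Phi^T,\qquad \mathcal F=\{J\xi:\ S\xi=0\},$$

where $\xi$ is supported on active activities. A move along $\mathcal F$ only changes how links are shared among flows, and so costs no power. Write $x^\perp$ for the projection of $x$ on $\mathcal F^\perp$.

**Lemma 1.** The active columns of $J$ span $\mathbb R^n$. The matrix $N$ is positive definite on $\mathcal F^\perp$. Also $\nu>0$ on active queues, and $\|x\|\le C|x^\perp|$ for $x\ge0$.

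*Proof:* Since $p$ is nondecreasing, $\partial_e\bar G=0$ for $w_e<0$, and by continuity for $w_e=0$. Hence active links have $w_e^*>0$, and $\nu$ strictly decreases along active activities (with price $0$ at a destination). By flow conservation, an active path then leads from each active queue to its destination. This proves the spanning property and $\nu>0$.

It follows that $\operatorname{range}\Phi+\mathcal F=\mathbb R^n$, which gives the claim on $N$. Finally, $\nu\cdot J\xi=w^*\cdot S\xi=0$ for the vectors $\xi$ above. Thus $\nu\cdot x=\nu\cdot x^\perp$. $\square$

A *test function* has the form $f(x)=\tilde f(x^\perp)$ with $\tilde f\in C_c^\infty(\mathcal F^\perp)$. For a probability measure $\rho$ on $\mathbb R^n_+$, put

$$\mathcal Af=\tfrac12\operatorname{tr}(\Sigma\nabla^2f)-\tfrac12\nabla f^TN\nabla f,\qquad I(\rho)=\sup_f\int\mathcal Af\,d\rho,$$

$$\kappa_\varphi=\inf\Big\{I(\rho):\ \int\varphi(\|x\|)\,d\rho\le1\Big\}. \tag{5}$$

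The functional $I$ is nonnegative, convex and lower semicontinuous. Informally, it is the least control energy that holds a Brownian backlog in the law $\rho$. Integration by parts gives $I(\rho)\le C\int|\nabla\rho|^2/\rho$ for smooth densities. A smooth bump near the origin thus shows that $\kappa_\varphi<\infty$.

## IV. Energy Efficiency in General Networks

**Theorem 1.** Under Assumption 1,

$$\lim_{L\to\infty}L^2\delta(L)=\kappa_\varphi .$$

The limit is positive unless the quadratic form $\Sigma$ vanishes on $\mathcal F^\perp$.

We prove a lower bound and an upper bound, and then combine them.

### A. Lower Bound

The activities with $y_j^*=0$ move at most $C\,c\cdot y$ in total. Hence every policy satisfies

$$Q(t+1)-Q(t)\in A(t)-\Phi r(t)+\zeta_0(t)+\mathcal F,\qquad|\zeta_0(t)|\le C\lambda(t). \tag{6}$$

**Lemma 2.** For each $L$ in a sequence tending to infinity, consider processes that satisfy (6) and $\lambda(t)\ge\ell(t)$, with $Q(t)$ independent of $\omega(t)$. Let $\tau$ be an independent uniform time in $\{0,\dots,T-1\}$, where $T\ge L^3$. If $Q(\tau)/L$ converges in law to $\rho$, then $\liminf L^2\,\mathbb E\lambda(\tau)\ge I(\rho)$.

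*Proof:* Evaluate all variables at time $\tau$. We may assume $\mathbb E\lambda=O(L^{-2})$. Put $d=r-r^\circ$ and

$$\Gamma(v)=G(\omega,w^*+v)-G(\omega,w^*)-v\cdot r^\circ\ge0 .$$

The definition of $G$ gives

$$\lambda\ge v\cdot d-\Gamma(v),\qquad \mathbb E\Gamma(v)=\tfrac12v^T\nabla^2\bar G(w^*)v+o(|v|^2). \tag{7}$$

In particular, $s|d_e|\le\lambda+\Gamma(s\mathbf 1_e)+\Gamma(-s\mathbf 1_e)$ for $s>0$, where $\mathbf 1_e$ is a unit vector.

Let $\zeta=\zeta_0-\Phi d$. Taking $s=1/L$ gives $\mathbb E|\zeta|=O(1/L)$. Taking $s$ small and fixed gives $|\zeta|\le C(\lambda+Z)$, where $Z=Z(\omega)\ge|\Delta^\circ|$ has all moments. Here we used $\Gamma(v)\le|v|(|r(\omega,w^*+v)|+|r^\circ|)$.

Let $f$ be a test function and $x=Q/L$. The next value of $f$ is $f(x+(\Delta^\circ+\zeta)/L)$. It differs from $f(x+\Delta^\circ/L)+\nabla f(x)\cdot\zeta/L$ by at most

$$CL^{-2}|\zeta|\min\{L,|\Delta^\circ|+|\zeta|\}\le CL^{-2}\big(L\lambda+Z^{3/2}|\zeta|^{1/2}\big),$$

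as is seen by separating the cases $\lambda\ge Z$ and $\lambda<Z$. By Cauchy–Schwarz, this bound has mean $o(L^{-2})$.

The mean increment of $f$ telescopes to $O(1/T)$. With $v=\Phi^T\nabla f(x)/L$, we obtain

$$\mathbb E[v\cdot d]=\tfrac12L^{-2}\,\mathbb E\operatorname{tr}(\Sigma\nabla^2f(x))+o(L^{-2}).$$

Since $v$ is independent of $\omega$, (7) yields $L^2\mathbb E\lambda\ge\mathbb E\mathcal Af(x)-o(1)$. Let $L\to\infty$ and take the supremum over $f$. $\square$

### B. Upper Bound

Let $v$ be a small vector on active links, and let $\xi$ be a small vector on active activities with $S\xi=0$. The *rule* $(v,\xi)$ uses the rates $r=r(\omega,w^*+v)$ and gives activity $j$ on link $e$ the amount $r_e(y_j^*+\xi_j)/R_e^*$. As $(v,\xi)\to0$, its net input $\Delta=A-Jy$ and its loss satisfy

$$\mathbb E\Delta=-\Phi Mv-J\xi+o(|v|+|\xi|),\quad \mathbb E\lambda=\tfrac12v^TMv+o(|v|^2),\quad\operatorname{Cov}\Delta\to\Sigma. \tag{8}$$

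The last limit holds because differentiability of $\bar G$ forces $G(\omega,\cdot)$ to be differentiable at $w^*$ almost surely, so that $r(\omega,w^*+v)\to r^\circ$. By Lemma 1 and the implicit function theorem, every small $u\in\mathbb R^n$ is exactly the mean net input of some rule with $\mathbb E\lambda\le C|u|^2$.

We apply rules to a virtual backlog $V$, which is padded with dummy data when a queue runs short:

$$V(t+1)=V(t)+\Delta(t)+\Xi(t),\qquad\Xi_i=(\text{output of queue }i-V_i)^+ .$$

The real network scales down the outputs of short queues. By induction $Q\le V$, and the real power is no larger than the virtual power. Identity (4) holds for $V$ with the added term $\nu\cdot\Xi$. For $\beta>0$, we therefore charge each frame

$$\mathcal C(t)=\lambda(t)+\nu\cdot\Xi(t)+\beta L^{-2}\varphi(\|V(t)\|/L).$$

The next lemma, proved in the Appendix, says that the backlog can be returned to a target at bounded cost.

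**Lemma 3.** Fix $\beta>0$, $\eta\in(0,1)$ and $m>9$, and let $O=(3\eta,m)^n$. There is $K>0$ such that, for all large $L$ and each $x^\circ\in O$, some $\Psi\ge0$ has the following properties.

- (a) $\Psi(V)\le K$ for $V/L\in[\eta,m+2\eta]^n$, and $\Psi(V)\le K(\log L+\exp(K\|V\|/L))$ for all $V\ge0$.
- (b) If $|V(t)/L-x^\circ|_\infty>\eta$, some rule gives $\mathbb E[\mathcal C(t)+\Psi(V(t+1))\mid V(t)]\le\Psi(V(t))-L^{-2}$.

**Lemma 4.** If $g>I(\rho)+\beta\int\varphi(\|x\|)\,d\rho$, then for all large $L$ some policy has $L^2(\bar P-P_{\min})+\beta\bar\varphi\le g$.

*Proof:* Suppose this fails along a sequence of $L$, and let $0<g_0<g$. We will show that $g_0\le I(\rho)+\beta\int\varphi\,d\rho$, which is a contradiction for $g_0$ close to $g$. Write $\varphi_\eta(x)=\varphi(\|x\|+C\eta)$, where $C$ depends only on the norm and may grow from step to step.

*Step 1: A stopping problem.* Fix $\eta$, $m$ and a finite set $\mathcal U$ of pairs $u=(v,\xi)$. Let $\Delta_u$ and $\lambda_u$ belong to the rule $u/L$, and put

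$$\varrho_u(x)=\mathbb E\lambda_u+L^{-2}(\beta\varphi_\eta(x)-g_0)+L^{-3}.$$

Let $F_0=K$. Let $F_{k+1}=K$ outside $O$, and on $O$ let

$$F_{k+1}(x)=\min\Big\{K,\ \min_{u\in\mathcal U}\big[\varrho_u(x)+\mathbb EF_k(x+\Delta_u/L)\big]\Big\}.$$

These functions decrease with $k$. We claim that they are all positive when $L$ is large.

Otherwise, let $k^\circ$ be the first index with $F_{k^\circ}(x^\circ)\le0$ for some $x^\circ\in O$. We build a policy from cycles, each starting with $|V/L-x^\circ|_\infty\le\eta$. A cycle has two parts.

- *Episode.* Set $X=x^\circ$ and $k=k^\circ$. While $F_k(X)<K$, apply the minimizing rule, add $\Delta/L$ to $X$, and lower $k$ by one. The episode also ends after a *bad* frame, in which some queue has input or output above $\eta L$.
- *Recovery.* Apply Lemma 3(b) until $|V/L-x^\circ|_\infty\le\eta$.

Before a bad frame, there is no padding and $V/L-X$ stays constant. An episode without a bad frame therefore ends with $\Psi(V)\le K$. A bad frame has probability $O(\exp(-L/C))$. By Lemma 3(a), it contributes at most $L^{-3}$ to the mean of $\nu\cdot\Xi(t)+\Psi(V(t+1))$.

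Define a potential equal to $0$ in the first frame of an episode, $F_k(X)$ in its later frames, and $\Psi(V)$ during recovery. It is nonnegative by the minimality of $k^\circ$. In every frame, the conditional mean of $\mathcal C(t)$ plus the increment of the potential is at most $g_0/L^2$.

After every $\lceil L^4\rceil$ cycles, pad $V$ up to $L(x^\circ+\eta\mathbf 1)$, at cost $O(L)$, and start the policy from this point as well. The process then regenerates, with finite mean period by Lemma 3(b). The long-run averages of the two parts of the cost thus exist, and they sum to at most $g_0/L^2+O(L^{-3})$. This contradicts the choice of $L$ and proves the claim.

Consequently $F=\lim F_k$ takes values in $[0,K]$, and

$$F(x)\le\varrho_u(x)+\mathbb EF(x+\Delta_u/L)\qquad(x\in O,\ u\in\mathcal U). \tag{9}$$

*Step 2: Smoothing.* Let $\chi$ be the standard smooth bump density supported in $[-\eta,\eta]^n$. It satisfies $\int|\nabla^k\chi|^2/\chi<\infty$ for all $k$. The function $F*\chi$ satisfies (9) on $(4\eta,m-\eta)^n$, and its derivatives are bounded uniformly in $L$ and $\mathcal U$.

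Let $\mathcal U$ increase to a countable dense set while $L\to\infty$ sufficiently fast. By Arzelà–Ascoli, Taylor's formula and (8), a smooth limit $f$ satisfies

$$\tfrac12\operatorname{tr}(\Sigma\nabla^2f)-\nabla f\cdot(\Phi Mv+J\xi)+\tfrac12v^TMv+\beta\varphi_\eta\ge g_0$$

for all $(v,\xi)$. Since $\xi$ ranges over a subspace, $\nabla f\perp\mathcal F$. Choosing $v=\Phi^T\nabla f$ gives

$$\mathcal Af\ge g_0-\beta\varphi_\eta\quad\text{on }(4\eta,m-\eta)^n. \tag{10}$$

*Step 3: A bound independent of $m$.* Convolve (10) with $\chi$ and integrate the trace term by parts. Lemma 1 and Cauchy–Schwarz give

$$|\nabla f|^2*\chi\le C_\eta\big(|\nabla f|^2*\chi\big)^{1/2}+C\varphi_\eta .$$

Hence $|\nabla f|^2*\chi\le C_\eta(1+\varphi(\|x\|))$ on $(5\eta,m-2\eta)^n$, with $C_\eta$ independent of $m$. By Cauchy–Schwarz again, each derivative of $f*\chi$ is at most a constant times $(1+\varphi(\|x\|))^{1/2}$. As $\mathcal A$ is concave, $f*\chi$ also satisfies (10) on this box.

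Let $m\to\infty$ along a subsequence, after translating by $6\eta\mathbf 1$ and subtracting a constant. We obtain a smooth $f_\infty$ on $(-\eta,\infty)^n$ with $f_\infty(0)=0$ and $\nabla f_\infty\perp\mathcal F$. On $\mathbb R^n_+$ it satisfies

$$\mathcal Af_\infty\ge g_0-\beta\varphi_\eta,\qquad|\nabla f_\infty|^2+|\nabla^2f_\infty|\le C_\eta(1+\varphi(\|x\|)).$$

*Step 4: Integration.* The domain of $f_\infty$ is convex, so $f_\infty$ depends only on $x^\perp$. Take a smooth compactly supported $\vartheta$ equal to $1$ near $0$. Near $\mathbb R_+^n$, the function $f_s=\vartheta(x^\perp/s)f_\infty$ agrees with a test function.

We have $|f_\infty(x)|\le C_\eta\|x\|(1+\varphi(\|x\|))^{1/2}$ and $\|x\|\le C|x^\perp|$. Therefore $|\mathcal Af_s|\le C_\eta(1+\varphi(\|x\|))$ for all $s\ge1$. Dominated convergence gives

$$I(\rho)\ge\int\mathcal Af_\infty\,d\rho\ge g_0-\beta\int\varphi_\eta\,d\rho .$$

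Letting $\eta\to0$ completes the proof. $\square$

### C. Proof of Theorem 1

Fix $\epsilon>0$. Mixing a nearly optimal measure with a bump near the origin gives $\rho$ with $I(\rho)<\kappa_\varphi+\epsilon$ and $\int\varphi\,d\rho<1$.

Suppose $L^2\delta(L)>\kappa_\varphi+\epsilon$ along a sequence. Consider the finite pairs $(a,b)$ that dominate $(L^2(\bar P-P_{\min}),\bar\varphi)$ for some policy. They form a convex subset of $\mathbb R_+^2$, by randomization at time zero. This set is upward closed and misses $(\kappa_\varphi+\epsilon,1)$. So for some $\alpha_L\in[0,1]$, all these pairs satisfy

$$\alpha_La+(1-\alpha_L)b\ge\alpha_L(\kappa_\varphi+\epsilon)+1-\alpha_L .$$

Pass to a subsequence with $\alpha_L\to\alpha$. Choose $\alpha'>\alpha$ and $\beta'>1-\alpha$ such that

$$\alpha'I(\rho)+\beta'\int\varphi\,d\rho<\alpha(\kappa_\varphi+\epsilon)+1-\alpha .$$

Lemma 4 with $\beta=\beta'/\alpha'$ gives a contradiction. Thus $\limsup L^2\delta(L)\le\kappa_\varphi$.

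For the converse, take nearly optimal policies and the horizons described after (4). By (3), the laws of $Q(\tau)/L$ are tight, and every limit is feasible in (5). Lemma 2 gives $\liminf L^2\delta(L)\ge\kappa_\varphi$.

Finally, the infimum in (5) is attained, by tightness and lower semicontinuity. If $I(\rho)=0$, then scaling $f$ toward zero shows that $\int\operatorname{tr}(\Sigma\nabla^2f)\,d\rho=0$ for all test functions. It follows that $(k^T\Sigma k)\hat\rho(k)=0$ for $k\in\mathcal F^\perp$. The Fourier transform $\hat\rho$ is nonzero near $0$, so $\Sigma$ vanishes on $\mathcal F^\perp$. $\square$

*Remark:* At fixed bandwidth, the effective capacity in [2] falls below the ergodic capacity linearly in $\theta$, so the policy used there pays an excess power of order $\theta$. Theorem 1 shows that the true cost of the QoS exponent is $(\kappa_\varphi+o(1))\theta^2$.

## V. Energy Efficiency on Multihop Routes

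Consider $H$ links in series with power (2). The gains are i.i.d. copies of a variable $z>0$ with a continuous law and finite mean. An amount $R>0$ arrives in each frame, and service is first-in first-out. Define the water level $w$ by $\mathbb E(\log wz)^+=R$, and put

$$\sigma^2=\operatorname{Var}\big((\log wz)^+\big),\qquad M=\frac{\Pr(wz>1)}{w},\qquad\gamma=\frac{\sigma^4}{2M},$$

$$\mu_H=\pi^2\sum_{k=1}^Hk^2=\frac{\pi^2H(H+1)(2H+1)}6 .$$

Here $P_{\min}=H\,\mathbb E(w-1/z)^+$. All data is delivered within $D$ frames exactly when $\|Q(t)\|\le L:=RD$ for all $t$. Let $\delta_{\rm hard}(H,D)$ be the least excess power under this constraint. Let $\delta_{\rm mean}(H,D)$ be the least excess power at mean delay $D$.

### A. Hard Deadlines and Mean Delay

**Theorem 2.** Suppose $\mathbb E[1/z]<\infty$. As $D/H\to\infty$, uniformly in $H\ge1$,

$$\delta_{\rm hard}(H,D)=(1+o(1))\frac{\gamma\mu_H}{R^2D^2}. \tag{11}$$

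If also $H\to\infty$, then $\delta_{\rm mean}(H,D)/\delta_{\rm hard}(H,D)\to1$.

The condition on $1/z$ says that the delay-limited capacity is positive. It holds for Nakagami fading with parameter above one, and for Rayleigh fading with receive diversity.

Let $Q_h$ be the queue served by link $h$. We use the coordinates $x_h=(Q_1+\dots+Q_h)/L$, which measure how far each link lags behind the source. In one frame, $x_h$ changes by $(R-r_h)/L$. Thus $\Sigma$ and $N$ are $\sigma^2$ and $M$ times the identity, and $\mathcal F=\{0\}$. The deadline confines $x$ to the closure of

$$\Omega=\{0<x_1<\dots<x_H<1\}.$$

**Lemma 5.** Let $\rho$ be a law on $\{0\le x_1\le\dots\le x_k\}$. Let $\Sigma=\sigma^2\Theta$ and $N=M\Theta$, where $\Theta$ is at least the identity matrix. Then $I(\rho)=\gamma\int\nabla\psi^T\Theta\nabla\psi$ if $d\rho=\psi^2dx$ with $0\le\psi\in H^1(\mathbb R^k)$, and $I(\rho)=\infty$ otherwise. Moreover:

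- (a) $I(\rho)\ge\gamma\mu_k$ if $x_k\le1$ almost surely.
- (b) $I(\rho)\ge\gamma\mu_{k-1}$ if $\int x_k\,d\rho\le1$.

*Proof:* The formula is that of Donsker and Varadhan [13], and we recall the argument. After a linear change of variables and a rescaling of $f$, we have $I/\gamma=\sup_f\int(\operatorname{tr}\nabla^2f-|\nabla f|^2)\,d\rho$. Integrating by parts and completing the square bounds this by $\int|\nabla\psi|^2$.

Conversely, let $\rho_\epsilon$ be the convolution of $\rho$ with a density proportional to $\exp(-\sqrt{1+|x|^2/\epsilon^2})$. Convolution does not increase $I$. The function $f=-\frac12\log\rho_\epsilon$ has bounded first and second derivatives, so it can be used after a cutoff. It gives $\gamma\int|\nabla\sqrt{\rho_\epsilon}|^2\le I(\rho)$. Let $\epsilon\to0$.

For (a), extend $\psi$ antisymmetrically to $[0,1]^k$. Its sine expansion contains only products of $k$ distinct frequencies, so $\int|\nabla\psi|^2\ge\mu_k$. For (b), apply this fact to each section with $x_k$ fixed. This gives $\int|\nabla\psi|^2\ge\mu_{k-1}\int x_k^{-2}d\rho$, and Jensen's inequality finishes the proof. $\square$

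*Proof of Theorem 2:* By passing to subsequences, it suffices to treat fixed $H$ and $H\to\infty$. For fixed $H$, Lemmas 2 and 5(a) give the lower bound. We next construct a policy that meets it.

*Step 1: The barrier.* Let

$$\psi(x)=\prod_h\sin\pi x_h\prod_{i<j}(\cos\pi x_i-\cos\pi x_j),\qquad U=-\log\psi .$$

The function $\psi$ is positive on $\Omega$ and proportional to $\det[\sin k\pi x_h]_{k,h\le H}$. Hence $\operatorname{tr}\nabla^2\psi=-\mu_H\psi$, or equivalently

$$\operatorname{tr}\nabla^2U=|\nabla U|^2+\mu_H. \tag{12}$$

Let $d(x)=\min\{x_1,x_2-x_1,\dots,x_H-x_{H-1},1-x_H\}$, and let $x^\circ_h=h/(H+1)$.

Up to a constant, $U$ is the sum of the terms $-\log\sin\pi a(x)$, where $a$ runs over $x_h$ and $(x_j\pm x_i)/2$ for $i<j$. Each $a(x)$ is at least $d/2$ away from $\{0,1\}$, and one of them is within $d$ of this set. Summing over these terms gives $\nabla U\cdot(x-x^\circ)\ge1/(Cd)-C$. With $\Lambda=1+|\nabla U|^2$, we therefore have

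$$|\nabla^kU|\le Cd^{-k}\ \ (k\le3),\qquad d^{-2}\le C\Lambda,\qquad\psi\le Cd. \tag{13}$$

*Step 2: The policy.* Fix $\eta\in(0,1)$ and put $b=L^{\eta/3}$. Start at $x^\circ$, using dummy data. When $d(x)\ge b/L$, link $h$ uses

$$w_h=w+\frac{(1+\eta)\sigma^2}{ML}\,\partial_hU(x),\qquad r_h=\min\{(\log w_hz_h)^+,\sqrt b\}. \tag{14}$$

Each queue then holds at least $b$, and one frame changes $d$ by $o(d)$.

When $d(x)<b/L$, a *reset* moves $x$ along the straight line to $x^\circ$ in $D$ frames, using deterministic rates in $[0,2R]$. During the reset $d\ge b/(2L)$, because $d$ is concave. Its expected loss is $O(L)$, because $\mathbb E[1/z]<\infty$. The policy is thus feasible and always meets the deadline.

*Step 3: The loss.* In (14), $|w_h-w|\le C/b$. The cap $\sqrt b$ affects the moments and the mean loss by less than any power of $1/L$. Given $x$, the variables $R-r_h$ are independent. They have means $-(1+\eta+o(1))\sigma^2\partial_hU/L$ up to this error, variances $\sigma^2+o(1)$, and bounded third moments. By (8), the mean loss in such a frame is

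$$L^{-2}\big[\gamma(1+\eta)^2|\nabla U|^2+o(\Lambda)\big].$$

Let $Z=\exp((1+\eta)U)$, and let primes denote values in the next frame. Taylor's formula with (12) gives

$$\mathbb E[U'-U\mid x]=\frac{\sigma^2}{2L^2}\big[\mu_H-(1+2\eta)|\nabla U|^2+o(\Lambda)\big], \tag{15}$$

$$\mathbb E[Z'-Z\mid x]=\frac{(1+\eta)\sigma^2Z}{2L^2}\big[\mu_H-\eta|\nabla U|^2+o(\Lambda)\big]. \tag{16}$$

The errors are uniform in $x$, since (13) bounds the third-order terms inside the brackets by $Cd^{-3}/L\le C\Lambda/b$.

The function $U$ is bounded below, and resets decrease it. By (15), the contribution of frames outside resets to the average of $\mathbb E|\nabla U|^2$ is at most $\mu_H/(1+2\eta)+o(1)$.

The bracket in (16) is positive only where $|\nabla U|$ is bounded. There $d$ is bounded below and $Z$ is bounded, so (16) is at most $C/L^2$. By (13), each reset lowers $Z$ by at least $(L/b)^{1+\eta}/C$. Resets therefore occur at rate at most $CL^{-2}(b/L)^{1+\eta}$, and they add $O(L^{-2-\eta/3})$ to the average loss. Hence

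$$\limsup_{D\to\infty}L^2\delta_{\rm hard}\le\gamma\mu_H\frac{(1+\eta)^2}{1+2\eta}.$$

Letting $\eta\to0$ proves (11) for fixed $H$.

*Step 4: Upper bound for $H\to\infty$.* Fix $K\ge3$. Divide the route into $k=\lceil H/K\rceil$ blocks of at most $K$ links, and give each the deadline $\lfloor D/k\rfloor\to\infty$. Each block releases its data to the next exactly at its deadline, so every block sees the constant input $R$. The result for fixed $H$ gives

$$\delta_{\rm mean}\le\delta_{\rm hard}\le(1+o(1))\frac{\mu_K}{K^3}\,\frac{\gamma H^3}{R^2D^2}.$$

*Step 5: Lower bound for $H\to\infty$.* Consider a segment of $K$ consecutive links and the $K-1$ queues between them. Its loss is the sum of the losses of its links. The proof of Lemma 2 applies to the segment, because it uses only (6), (7) and $\mathbb E\Delta^\circ=0$. In the partial sums of these queues, Lemma 5 applies with $\Theta=\mathrm{Id}+\mathbf 1\mathbf 1^T$.

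Consequently, for each $\epsilon>0$ there is $L_0$ with the following property. If the segment has average backlog $s$ over a horizon $T\ge(s+L_0)^3$, then its average loss is at least

$$(1-\epsilon)\gamma\mu_{K-2}/(s+L_0)^2. \tag{17}$$

Indeed, counterexamples with $L_0\to\infty$ would contradict Lemmas 2 and 5(b) at the scale $s+L_0$.

The route contains $k=\lfloor H/K\rfloor$ disjoint segments. As $T\to\infty$, their average backlogs sum to at most $RD+o(1)$. Since (17) is convex and decreasing in $s$,

$$\delta_{\rm mean}\ge\frac{(1-\epsilon)\gamma\mu_{K-2}\,k}{(RD/k+L_0)^2}=(1-\epsilon+o(1))\frac{\mu_{K-2}}{K^3}\,\frac{\gamma H^3}{R^2D^2}.$$

Let $\epsilon\to0$ and $K\to\infty$. Since $\mu_K/K^3\to\pi^2/3$, the two bounds meet. $\square$

*Remark:* As $\eta\to0$, the drift produced by (14) becomes that of $H$ Brownian motions conditioned never to collide or leave an interval. If each hop is instead given the deadline $D/H$ and a constant-rate input, the excess power is asymptotically $\gamma\pi^2H^3/(RD)^2$. This exceeds the optimum by the factor $6H^2/((H+1)(2H+1))$, which tends to $3$. Step 4 shows that coordination within blocks of $K$ hops comes within a factor $1+O(1/K)$ of the optimum.

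In Rayleigh fading $\mathbb E[1/z]=\infty$, but the same constant governs soft constraints.

**Theorem 3.** Fix $H$, and make no assumption on $\mathbb E[1/z]$. Then

$$\gamma\mu_{H-1}\le\lim_{D\to\infty}R^2D^2\,\delta_{\rm mean}(H,D)\le\gamma\mu_H .$$

Moreover, consider families of policies with finite mean backlog for which the long-run probability that $\|Q\|>RD$ tends to zero as $D\to\infty$. The least possible limit of $R^2D^2(\bar P-P_{\min})$ is $\gamma\mu_H$.

*Proof:* Let $\rho_H$ have density proportional to $\psi^2$ on $\Omega$, so that $I(\rho_H)=\gamma\mu_H$. The first claim follows from Theorem 1, Lemma 5(b) and the feasibility of $\rho_H$.

For the second claim, Lemmas 2 and 5(a) give the lower bound. For the upper bound, apply Theorem 1 with $\varphi(s)=\epsilon^{-2}(s-1+\epsilon)^+$. Then (3) bounds the violation probability by $\epsilon$. Shrinking $\rho_H$ by the factor $1-\epsilon$ gives $\kappa_\varphi\le\gamma\mu_H/(1-\epsilon)^2$. Let $\epsilon\to0$ slowly with $D$. $\square$

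### B. Arbitrary Codes

So far, each link has been charged the Shannon power for the data it moves. We now show that coding across frames and hops cannot lower (11).

Let a frame consist of $n_c\ge1$ uses of each Gaussian link. At the end of frame $t$, the source receives an independent uniform message $W_t$ of $n_cR$ nats. The nodes share randomness and know all fading gains causally. Each node may use its own past observations and noiseless feedback of all past observations downstream. The destination must decode each $W_t$ by the end of frame $t+D$, with error probability at most $\varepsilon\le1/2$.

**Theorem 4.** Let $D/H\to\infty$ and $\varepsilon\log(1/\varepsilon)=o(H^2/D^2)$. Uniformly in $H$ and $n_c$, every such code has

$$\bar P\ge P_{\min}+(1-o(1))\frac{\gamma\mu_H}{R^2D^2}.$$

*Proof:* Compute all entropies $\mathsf H$ for a fixed value of the fading history and the shared randomness. Let $\mathcal Y_h(t)$ collect the outputs of links $h,\dots,H$ before frame $t$. Messages with negative index are void. Put

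$$q_h(t)=\frac1{n_c}\mathsf H\big(W_{t-D},\dots,W_{t-1}\mid\mathcal Y_h(t),W_{<t-D}\big).$$

The observations are nested, so $0\le q_1\le\dots\le q_H\le RD$. The chain rule gives

$$q_h(t+1)=q_h(t)+R-r_h(t)-s_h(t).$$

Here $n_cr_h(t)$ is the decrease in the displayed entropy when $\mathcal Y_h(t)$ is replaced by $\mathcal Y_h(t+1)$, and

$$n_cs_h(t)=\mathsf H\big(W_{t-D}\mid\mathcal Y_h(t+1),W_{<t-D}\big).$$

Fano's inequality gives $\mathbb Es_h\le C\varepsilon\log(1/\varepsilon)=o(H^2/D^2)$.

The inputs of links beyond $h$ are functions of the past outputs of links $h,\dots,H$. The symbol-by-symbol cut-set bound therefore gives $r_h\le\log(1+z_hP_h)$, where $P_h$ is the conditional mean power of link $h$ in the frame. So the code pays at least (2).

The queues $Q_h=q_h-q_{h-1}$, with $q_0=0$, satisfy (6) with $\lambda=\sum_h(\ell_h+s_h)$. The same holds on each segment, with the sum restricted to its links. The long-run mean of $r_h+s_h$ is $R$, so the average of $\lambda$ is at most $\bar P-P_{\min}+o(H^3/D^2)$. The two lower bounds in the proof of Theorem 2 now apply, and neither uses $\mathbb E[1/z]<\infty$. $\square$

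*Remark:* When $\mathbb E[1/z]<\infty$, the bound is attained with long frames. The policy of Theorem 2 uses bounded rates. Each transmission can use one of finitely many Gaussian channel codes with a small rate margin, at arbitrarily small extra power. For fixed $H$ and $D$, a message depends on at most $HD$ transmissions, so $\varepsilon\to0$ as $n_c\to\infty$.

## VI. Conclusion

We have determined the leading term of the energy–delay tradeoff in multihop fading networks. In general, the constant in the square-root law is the value of the convex problem (5). For a route of identical hops with a deadline, it is the explicit quantity $\gamma\mu_H$. This formula holds uniformly in the length of the route and bounds all codes.

The analysis assumes independent frames and a nondegenerate operating point, and it gives no rate of convergence. Correlated fading, degenerate networks, and closed forms for unequal hops are not covered.

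## Appendix: Proof of Lemma 3

Put $q_i=V_i+b$ and $s_i=V_i/L-x_i^\circ$. Use a rule with mean net input

$$u_i=\frac{K_0}{q_i}-\frac{K_1}{L}\operatorname{sgn}s_i,$$

and let

$$\Psi(V)=K_4+\sum_i\big[-K_2\log(q_i/L)+K_3\cosh(as_i)\big].$$

The constants are chosen in the order $K_0,b,K_2,a,K_1,K_3,K_4$, independently of $x^\circ$. We take $b\ge2$ large compared with $K_0$, so that the rule exists for large $L$. All inputs and outputs have uniformly bounded exponential moments. In particular, $\mathbb E\Xi_i\le C\exp(-V_i/C)$.

First consider the logarithms. If the output of queue $i$ is at most $q_i/2$, we use $-\log(1+s)\le-s+s^2$ for $s\ge-1/2$. The opposite event has probability at most $C\exp(-q_i/C)$, and on it $-\log q_i$ increases by at most $\log q_i$. Hence the drift of $-\log q_i$ is at most $-u_i/q_i+C_0/q_i^2$, where $C_0$ does not depend on the constants being chosen.

Take $K_0=C_0+1$. Since $s_i>0$ implies $q_i>3\eta L$, this drift is at most $-1/q_i^2+K_1/(3\eta L^2)$. On the other hand,

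$$\mathbb E[\lambda+\nu\cdot\Xi]\le K_2\sum_iq_i^{-2}+CK_1^2/L^2$$

for some $K_2$ that depends on $K_0$ and $b$ but not on $K_1$. So the loss, the padding cost and the drift of the logarithmic part of $\Psi$ sum to at most $C'/L^2$, where $C'$ depends on $K_1$.

Next, $\varphi$ grows at most exponentially, so we can choose $a$ with $\varphi(\|V\|/L)\le C\sum_i\cosh(as_i)$. The positive drift $K_0/q_i+\mathbb E\Xi_i$ points toward the target when $s_i\le0$. When $s_i>0$, it is at most $K_0/(\eta L)$. By Taylor's formula, the drift of $\cosh(as_i)$ is at most

$$L^{-2}\big[-a(K_1-K_0/\eta)\,|\sinh(as_i)|+Ca^2\cosh(as_i)\big].$$

If $\max_i|s_i|>\eta$, then $\sum_i|\sinh(as_i)|\ge n^{-1}\tanh(a\eta)\sum_i\cosh(as_i)$. For large $K_1$, the drift of $\sum_i\cosh(as_i)$ is therefore at most $-L^{-2}\sum_i\cosh(as_i)$.

A large $K_3$ now absorbs $C'$ and the term $\beta\varphi$, which gives (b). A large $K_4$ makes $\Psi$ nonnegative. Property (a) follows from the formula for $\Psi$. $\square$

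## References

[1] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[2] M. C. Gursoy, D. Qiao, and S. Velipasalar, "Analysis of energy efficiency in fading channels under QoS constraints," arXiv:0812.1553, 2008.

[3] D. Wu and R. Negi, "Effective capacity: A wireless link model for support of quality of service," *IEEE Trans. Wireless Commun.*, vol. 2, 2003.

[4] R. A. Berry and R. G. Gallager, "Communication over fading channels with delay constraints," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[5] M. J. Neely, "Optimal energy and delay tradeoffs for multiuser wireless downlinks," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[6] L. Huang and M. J. Neely, "Delay reduction via Lagrange multipliers in stochastic network optimization," *IEEE Trans. Autom. Control*, vol. 56, 2011.

[7] Vineeth B. S. and U. Mukherji, "On the optimal tradeoff of average service cost rate, average utility rate, and average delay for the state dependent M/M/1 queue," arXiv:1311.0486, 2013.

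[8] T. Qu and S. M. Varma, "Efficiency–reward trade-off in queues with dynamic arrivals," arXiv:2602.00351, 2026.

[9] Satya Kumar V. and V. Sharma, "Joint routing, scheduling and power control providing hard deadline in wireless multihop networks," arXiv:1702.04749, 2017.

[10] B. Ata, J. M. Harrison, and L. A. Shepp, "Drift rate control of a Brownian processing system," *Ann. Appl. Probab.*, vol. 15, 2005.

[11] A. Budhiraja, A. P. Ghosh, and C. Lee, "Ergodic rate control problem for single class queueing networks," *SIAM J. Control Optim.*, vol. 49, 2011.

[12] J.-M. Lasry and P.-L. Lions, "Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints," *Math. Ann.*, vol. 283, 1989.

[13] M. D. Donsker and S. R. S. Varadhan, "Asymptotic evaluation of certain Markov process expectations for large time, I," *Comm. Pure Appl. Math.*, vol. 28, 1975.

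[14] N. V. Krylov, "On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients," *Probab. Theory Relat. Fields*, vol. 117, 2000.

[15] S. Karlin and J. McGregor, "Coincidence probabilities," *Pacific J. Math.*, vol. 9, 1959.

[16] F. J. Dyson, "A Brownian-motion model for the eigenvalues of a random matrix," *J. Math. Phys.*, vol. 3, 1962.

[17] N. O'Connell, "Random matrices, non-colliding processes and queues," arXiv:math/0203176, 2002.

[18] R. Carmona, M. Cerenzia, and A. Z. Palmer, "The Dyson and Coulomb games," arXiv:1808.02464, 2018.
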